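\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{teo}[prop]{Theorem}
\newtheorem{lema}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{ejem}[prop]{Example}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{\Gamma}
\newcommand{\Ld}{\Lambda}
\newcommand{\m}{\mathfrak m}
\newcommand{\gr}{\operatorname{gr}}

\title{Regular Iwasawa algebras without centred valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every prime $p$ we construct a Bieberbach group of dimension
$5(p-1)^2(p+1)$, with holonomy group $C_p^5$, whose pro-$p$ completion $G$ is
torsion-free and has the following property: neither $\F_p[[G]]$ nor
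$\Z_p[[G]]$ has a valuation that is positive on the maximal ideal. Hence
Lazard's valuations do not extend from $p$-valued groups to all torsion-free
$p$-adic analytic pro-$p$ groups. For $p=2$ we obtain a complete Noetherian local
domain of global dimension $15$, finite over its centre, whose graded ring
has infinite global dimension for every filtration positive on the maximal
ideal. We also deduce that the local-global principle for the index of
division algebras fails over complete local domains with finite residue field.
\end{abstract}

\maketitle

\section*{Introduction}

In \cite{La} Lazard showed that the Iwasawa algebra of a compact $p$-valued
$p$-adic Lie group carries a valuation, positive on the maximal ideal, whose
graded ring is an enveloping algebra. Much of what is known about these
algebras has been obtained by lifting properties from the graded ring (see
\cite{CSS}, \cite{AB1}, \cite{Ar}). Some basic properties are known to hold for
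every torsion-free $p$-adic analytic pro-$p$ group $G$, whether $p$-valued or
not. The rings $\Z_p[[G]]$ and $\F_p[[G]]$ are Noetherian, local and Auslander
regular (\cite{Ve}, \cite{AB2}), and they have no zero divisors, by theorems
of Neumann \cite{Ne} and of Ardakov and Brown \cite{AB2}. In this generality
the absence of zero divisors is proved by homological arguments, which
produce no valuation.

This leaves the question of whether a valuation always exists. For a
commutative regular local ring the powers of the maximal ideal define one,
and the graded ring is again regular. In the noncommutative case one
has to allow generators of different weights, so the question concerns all
filtrations that are positive on the maximal ideal. As far as we know, it
had not been answered. The closest negative result known to us is due to
Stafford and Zhang \cite{SZ2}, who constructed Noetherian PI algebras, among
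them local ones, having no filtration of the usual kinds with a Noetherian
graded ring.

We shall prove that the answer is negative for every prime $p$. The examples
come from compact flat manifolds with holonomy group $C_p^5$, where $C_p$ is
the cyclic group of order $p$. For the corresponding pro-$p$ group $G$, every
filtration of $\F_p[[G]]$ positive on the maximal ideal has nilpotent
elements in its graded ring, and $\Z_p[[G]]$ has no valuation positive on the
maximal ideal (Theorem \ref{main}). For $p=2$ the dimension is $15$, and all
these graded rings of $\F_2[[G]]$ have infinite global dimension. In the last
section we obtain a division algebra, over the fraction field of a complete
local domain with residue field $\F_p$, which acquires zero divisors over the
completion at every discrete valuation.

The proof rests on five relations $x_i^p=c_i$, where $c_i$ is a commutator of
length $3p-3$ in the three generators following $x_i$ in cyclic order. In a
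valued ring each relation forces one of those three generators to have smaller
weight than $x_i$, and the five conditions are incompatible. Cyclic systems
of relations were used for a similar purpose by Higman \cite{Hi}. The main
point here is to satisfy the relations in a group that is both virtually
abelian and torsion-free.

\section{Preliminaries}

By a \emph{filtration} on a ring $A$ we mean a function
$w:A\to[0,\infty]$ such that $w(1)=0$, $w(a)=\infty$ if and only if $a=0$, and
$$w(a+b)\ge\min\{w(a),w(b)\},\qquad w(ab)\ge w(a)+w(b).$$
Its graded ring is $\gr_wA=\bigoplus_{r\ge0}A_{\ge r}/A_{>r}$, where
$A_{\ge r}=\{a:w(a)\ge r\}$ and $A_{>r}=\{a:w(a)>r\}$. The filtration is a
\emph{valuation} if $w(ab)=w(a)+w(b)$ for all $a,b$. This holds exactly when
$\gr_wA$ is a domain. If $A$ is local with maximal ideal $\m$, we say that $w$
is \emph{centred} if $w(a)>0$ for all $a\in\m$. We impose no completeness or
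finiteness condition on $w$. Valuations on division rings are, as usual,
allowed to take negative real values.

We shall use the following standard facts (see \cite{AB1}, \cite{AB2}). Let $G$
be a $p$-adic analytic pro-$p$ group of dimension $n$, topologically generated
by $x_1,\dots,x_d$. Then $\F_p[[G]]$ and $\Z_p[[G]]$ are complete Noetherian
local rings with residue field $\F_p$. The elements $x_i-1$ lie in the maximal
ideal, and in the case of $\F_p[[G]]$ they generate it as a left ideal. If $G$
is torsion-free, then $\F_p[[G]]$ is a domain of global dimension $n$.

Suppose also that $G$ has an open normal subgroup $N\simeq\Z_p^n$, and let
$\mathcal O$ be $\F_p$ or $\Z_p$. Then $\mathcal O[[G]]$ is free of rank
$[G:N]$ over the power series ring $\mathcal O[[N]]$. The invariant ring
$\mathcal O[[N]]^{G/N}$ is a complete Noetherian local domain, it is central
in $\mathcal O[[G]]$, and $\mathcal O[[G]]$ is a finite module over it.

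For division algebras we need the following theorem.

\begin{teo}[Cohn \cite{Co}]\label{cohn}
Let $D$ be a finite dimensional division algebra with centre $K$, and let $v$
be a real valuation on $K$ with completion $K_v$. Then $v$ extends to a
valuation on $D$ if and only if $D\otimes_KK_v$ is a division algebra. The
extension is unique when it exists.
\end{teo}

We write $[g,h]=ghg^{-1}h^{-1}$ and
$[g_1,\dots,g_r]=[[g_1,\dots,g_{r-1}],g_r]$. The next estimate is classical.

\begin{lema}\label{est}
Let $w$ be a filtration on a ring $A$, let $g_1,\dots,g_r$ be units of $A$,
$r\ge2$, and let $\lambda_1,\dots,\lambda_r$ be central elements. Then
$$w([g_1,\dots,g_r]-1)\ \ge\ \sum_{j=1}^r w(g_j-\lambda_j).$$
\end{lema}

\begin{proof}
For central $\lambda,\mu$ we have
$$[g,h]-1=\big((g-\lambda)(h-\mu)-(h-\mu)(g-\lambda)\big)g^{-1}h^{-1}.$$
This gives the case $r=2$. The general case follows by induction, taking
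$g=[g_1,\dots,g_{r-1}]$ and $\lambda=1$.
\end{proof}

Finally, if $S$ is a commutative ring, $\alpha\in S^\times$ and $t\in S$, we
denote by $(\alpha,t)$ the affine map $z\mapsto\alpha z+t$ of $S$. Then
$(\alpha,t)(\beta,s)=(\alpha\beta,\alpha s+t)$ and
\begin{equation}\label{comm}
[(\alpha,t),(\beta,s)]=\big(1,\ (1-\beta)t-(1-\alpha)s\big).
\end{equation}

\section{Flat manifolds with holonomy group $C_p^5$}

Fix a prime $p$ and a primitive $p$-th root of unity $\zeta$, so that
$\zeta=-1$ if $p=2$. Put
$$R=\Z[\zeta][a,b]/(a^p-1,\,b^p-1),\qquad
u=(1-\zeta)^{p-2}(1-a)^{p-1}(1-b)^{p-1}\in R,$$
and let $U\simeq C_p^3$ be the group of units generated by $\zeta,a,b$. Sending
$X,Y,Z$ to $1-\zeta$, $1-a$, $1-b$ gives an isomorphism
$$\F_p[X,Y,Z]/(X^{p-1},Y^p,Z^p)\simeq R/pR.$$
Hence $u\notin pR$, while $(1-\alpha)u\in pR$ for all $\alpha\in U$. It
follows that
$$R'=R+\Z\,\tfrac up\ \subset\ R\otimes\Q$$
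is a $U$-stable lattice, that $R'/R$ has order $p$, and that $U$ acts trivially
on $R'/R$. We identify $R'/R$ with $\F_p$ by sending $u/p$ to $1$. We thus have
group homomorphisms
\begin{align*}
\varepsilon&:R'\rtimes U\to\F_p, & (\alpha,t)&\mapsto t \bmod R,\\
\eta&:\Z[\zeta]\rtimes\langle\zeta\rangle\to\F_p, &
(\alpha,t)&\mapsto t\bmod(1-\zeta).
\end{align*}

Let $F$ be the free group on $x_1,\dots,x_5$, with indices read modulo $5$. For
each $i$ define $\varphi_i:F\to R'\rtimes U$ by
\begin{equation}\label{phi}
\begin{array}{c|ccccc}
 & x_i & x_{i+1} & x_{i+2} & x_{i+3} & x_{i+4}\\ \hline
\varphi_i & (1,u/p) & (b,0) & (\zeta,1) & (a,0) & (1,0).
\end{array}
\end{equation}
For $1\le i<j\le5$ and $1\le s\le p-1$ define
$\psi_{ijs}:F\to\Z[\zeta]\rtimes\langle\zeta\rangle$ by
\begin{equation}\label{psi}
\psi_{ijs}(x_i)=(\zeta^s,0),\quad \psi_{ijs}(x_j)=(\zeta,1),\quad
\psi_{ijs}(x_k)=(1,0)\ \ (k\ne i,j).
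\end{equation}
Let $\G$ be the image of $F$ under the product of all the maps $\varphi_i$ and
$\psi_{ijs}$. Tensoring the lattices $R'$ and $\Z[\zeta]$ with $\Z_p$ embeds
this product of affine groups in a pro-$p$ group. Let $G$ be the closure of
$\G$ there. We keep the symbols $x_i$ for the generators of $\G$, and
$\varphi_i,\psi_{ijs},\varepsilon,\eta$ for the continuous maps induced on the
pro-$p$ groups.

Consider the commutators, of length $3p-3$,
\begin{equation}\label{ci}
c_i=[\,x_{i+2},\ \underbrace{x_{i+3},\dots,x_{i+3}}_{p-1},\
\underbrace{x_{i+2},\dots,x_{i+2}}_{p-2},\
\underbrace{x_{i+1},\dots,x_{i+1}}_{p-1}\,].
\end{equation}

\begin{prop}\label{rel}
The relation $x_i^p=c_i$ holds in $\G$ for every $i$.
\end{prop}

\begin{proof}
We check it in each factor. By (\ref{comm}),
$\varphi_i([x_{i+2},x_{i+3}])=(1,1-a)$, and each further bracket with an element
$(\beta,s)$ multiplies the translation vector by $1-\beta$. Therefore
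$$\varphi_i(c_i)=(1,u)=\varphi_i(x_i^p).$$

Since $(\zeta,1)^p=(1,1+\zeta+\dots+\zeta^{p-1})=(1,0)$, the element $x_i^p$ is
trivial in all the other factors. We must see that $c_i$ is trivial there too.
Each $\psi_{kls}$ kills all but two of the generators, so it kills one of the
three that occur in $c_i$. If $j\in\{i+2,i+3,i+4\}$, then $\varphi_j$ kills
$x_{j+4}$, which is one of $x_{i+1},x_{i+2},x_{i+3}$. In these cases the image
of $c_i$ is trivial. There remains $\varphi_{i+1}$. It sends $x_{i+1}$, the last
entry of $c_i$, to a translation. The commutator of the preceding entries has
length at least $2$, so it is also sent to a translation. Hence
$\varphi_{i+1}(c_i)$ is trivial.
\end{proof}

To prove that there is no torsion we find, for each element outside the
lattice, a factor on which it acts as a nonzero translation. This is the
method used for diagonal groups in \cite[Proposition 4.1]{MPR}.

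\begin{teo}\label{bieb}
The group $\G$ is a Bieberbach group with holonomy group $C_p^5$ and dimension
$$n=5(p-1)^2(p+1).$$
Its pro-$p$ completion is $G$, which is torsion-free and has a normal subgroup
$N\simeq\Z_p^n$ of index $p^5$.
\end{teo}

\begin{proof}
Put $e_i=\varepsilon\circ\varphi_i$. Then $e_i(x_j)=\delta_{ij}$, so
$e=(e_1,\dots,e_5)$ maps both $\G$ and $G$ onto $\F_p^5$. Let $\Ld\subset\G$
and $N\subset G$ be the kernels. For $g\in G$, writing $e_k=e_k(g)$, the linear
parts of $\varphi_i(g)$ and $\psi_{ijs}(g)$ are respectively
\begin{equation}\label{lin}
b^{e_{i+1}}\zeta^{e_{i+2}}a^{e_{i+3}}\qquad\text{and}\qquad\zeta^{se_i+e_j},
\end{equation}
and $\eta(\psi_{ijs}(g))=e_j$. Indeed, these are identities between continuous
homomorphisms which hold on the generators. In particular $N$ consists of
translations. Thus $\Ld$ is a subgroup of the lattice
$(R')^5\oplus\Z[\zeta]^{10(p-1)}$ and $N=\Ld\otimes\Z_p$. Since
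$\G/\Ld=G/N$ is a $p$-group, $G$ is the pro-$p$ completion of $\G$.

Let $g\in G\smallsetminus N$. If exactly one coordinate $e_i$ is nonzero, then
$\varphi_i(g)$ is a translation by (\ref{lin}), and it is nontrivial because
$\varepsilon(\varphi_i(g))=e_i$. If $e_i,e_j\ne0$ with $i<j$, choose $s$ with
$se_i+e_j=0$. Then $\psi_{ijs}(g)$ is a translation, and it is nontrivial
because $\eta(\psi_{ijs}(g))=e_j$. In both cases $g$ has infinite order. So $G$
and $\G$ are torsion-free.

We now compute the rank of $\Ld$. Composing the maps $\varphi_i$ and
$\psi_{ijs}$ with all ring homomorphisms from $R\otimes\Q$ or $\Q(\zeta)$ to
$\C$, we obtain affine actions $\sigma$ of $\G$ on $\C$. Let $\chi_\sigma$ be
the linear part of $\sigma$, a character of $\G/\Ld$, and let
$t_\sigma:\Ld\to\C$ be the translation part. As $R\otimes\C$ and
$\Z[\zeta]\otimes\C$ are products of copies of $\C$, the $t_\sigma$ span
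$\operatorname{Hom}(\Ld,\C)$. Moreover
$t_\sigma(\gamma\lambda\gamma^{-1})=\chi_\sigma(\gamma)t_\sigma(\lambda)$, so
nonzero $t_\sigma$ with distinct characters are linearly independent. Call
$\{k:\chi_\sigma(x_k)\ne1\}$ the support of $\sigma$. Note that $u$ is sent to
$0$ whenever $a$ or $b$ is sent to $1$. There are three cases.

If the support has one element, then $\sigma(\G)$ is generated by a rotation,
and $t_\sigma=0$.

If the support is $\{k,l\}$, then $x_k$ and $x_l$ act as rotations with
different centres and the other generators act trivially. Hence
$t_\sigma([x_k,x_l])\ne0$. Such an action is determined by $\chi_\sigma$ up to
affine conjugation, so $t_\sigma$ is determined up to a scalar. All
$10(p-1)^2$ characters with a support of two elements occur, by (\ref{psi}).

If the support has three elements, it is $\{i+1,i+2,i+3\}$ and $\sigma$ comes
from $\varphi_i$. Each of these $5(p-1)^3$ characters occurs for exactly one
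$\sigma$, and $t_\sigma([x_{i+2},x_{i+3}])\neq0$.

Thus $\Ld$ has rank $10(p-1)^2+5(p-1)^3=n$. The characters in the last two
cases generate the dual of $\F_p^5$, so $\G/\Ld$ acts faithfully on $\Ld$. A
torsion-free extension of a finite group by a faithful lattice of rank $n$ is
an $n$-dimensional Bieberbach group with that finite group as holonomy group
(see \cite{Ch}). This completes the proof.
\end{proof}

\section{Filtrations on the Iwasawa algebra}

From now on $\G$, $G$, $N$ and $n$ are as in Theorem \ref{bieb}. We first give
a statement that applies to all quotients of $\F_p[[G]]$ at once.

\begin{prop}\label{key}
Let $A$ be an $\F_p$-algebra with a filtration $w$, and let
$\rho:\G\to A^\times$ be a nontrivial homomorphism. Suppose that
$\omega=\min_iw(\rho(x_i)-1)$ is positive. Then $\gr_wA$ contains a nonzero
element $X$ of degree $\omega$ with $X^p=0$.
\end{prop}

\begin{proof}
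Since $\rho$ is nontrivial, $\omega$ is finite. Choose $i$ with
$w(\rho(x_i)-1)=\omega$ and let $X$ be the class of $\rho(x_i)-1$ in degree
$\omega$. By Proposition \ref{rel},
$$(\rho(x_i)-1)^p=\rho(x_i^p)-1=\rho(c_i)-1.$$
By Lemma \ref{est}, the value of $w$ on this element is at least
$(3p-3)\omega$, which exceeds $p\omega$. Hence $X^p=0$.
\end{proof}

\begin{teo}\label{main}
For every prime $p$, the torsion-free $p$-adic analytic pro-$p$ group $G$ has
the following properties.
\begin{enumerate}
\item[(i)] If $w$ is a centred filtration on $\F_p[[G]]$, then
$\gr_w\F_p[[G]]$ has a nonzero nilpotent element. In particular $\F_p[[G]]$
has no centred valuation.
\item[(ii)] The ring $\Z_p[[G]]$ has no centred valuation.
\item[(iii)] If $p=2$, then $\gr_w\F_2[[G]]$ has infinite global dimension for
every centred filtration $w$. For odd $p$ the same holds for
$\gr_w\F_p[[G]]$, provided that $w$ is integer valued and the graded ring is
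Noetherian.
\end{enumerate}
\end{teo}

\begin{proof}
Assertion (i) is Proposition \ref{key} for the inclusion of $\G$ in
$\F_p[[G]]^\times$.

(ii) Suppose that $w$ is a centred valuation on $A=\Z_p[[G]]$, so that $A$ is
a domain. Let $K_0$ be the fraction field of $\Z_p[[N]]^{G/N}$ and let $D$ be
the central localization $A\otimes K_0$. The fraction field of $\Z_p[[N]]$ is
a Galois extension of $K_0$ of degree $p^5$. Hence $D$ is a division algebra of
dimension $p^{10}$ over $K_0$, and its degree over its centre $K$ is a power of
$p$. The valuation $w$ extends to $D$ by $w(y/z)=w(y)-w(z)$. Let $v$ be its
restriction to $K$.

By Theorem \ref{cohn}, $D\otimes_KK_v$ is a division algebra. The field
$L=K_v(\zeta)$ has degree less than $p$ over $K_v$. This degree is prime to the
degree of $D$, so $D'=D\otimes_KL$ is also a division algebra. As $L$ is
complete, its valuation extends to $D'$. By uniqueness this extension agrees
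with $w$ on $D$, and we call it $w$ again. Put
$$\omega_i=\max_{0\le j<p}w(x_i-\zeta^j).$$
Then $\omega_i\ge w(x_i-1)>0$, and $\omega_i<\infty$ because $x_i^p\ne1$.
Choose $i$ with $\omega_i$ least. Since $\zeta$ is central in $D'$,
$$w(x_i^p-1)=\sum_{j=0}^{p-1}w(x_i-\zeta^j)\le p\,\omega_i.$$
Now apply Lemma \ref{est} in the valuation ring of $D'$, subtracting from each
entry $x_k$ of $c_i$ a power of $\zeta$ at which $\omega_k$ is attained. We get
$$w(c_i-1)\ge(3p-3)\,\omega_i>p\,\omega_i.$$
This contradicts $x_i^p=c_i$.

(iii) Write $B=\gr_w\F_p[[G]]$ and let $\omega$ and $X$ be as in Proposition
\ref{key}. Since the $x_i-1$ generate the maximal ideal, $B=\F_p\oplus B_+$,
where $B_+$ is concentrated in degrees at least $\omega$.

Let $p=2$. The groups $\operatorname{Tor}^B_j(\F_2,\F_2)$ are the homology
groups of the reduced bar complex with terms $B_+^{\otimes j}$, whose
differential preserves the total degree. The element $X^{\otimes j}$ is
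nonzero, and it is a cycle because $X^2=0$. It has degree $j\omega$, and
$B_+^{\otimes(j+1)}$ vanishes in that degree, so it is not a boundary. Thus
$\operatorname{Tor}^B_j(\F_2,\F_2)\ne0$ for all $j\geq 1$.

For any $p$, the ring $\F_p[[G]]$ embeds in a matrix ring over $\F_p[[N]]$. So
it satisfies a standard identity, and $B$ inherits this identity because it is
multilinear. By \cite{SZ1}, a connected $\mathbb N$-graded Noetherian PI algebra
of finite global dimension is a domain. The remaining assertion now follows
from (i).
\end{proof}

\begin{coro}\label{alldim}
For every $m\ge5(p-1)^2(p+1)$ there is a torsion-free $p$-adic analytic
pro-$p$ group $H$ of dimension $m$ such that neither $\F_p[[H]]$ nor
$\Z_p[[H]]$ has a centred valuation.
\end{coro}

\begin{proof}
Take $H=G\times\Z_p^{m-n}$. A centred valuation on either Iwasawa algebra of
$H$ would restrict to one on the corresponding algebra of $G$.
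\end{proof}

\begin{rem}
(i) Some condition like being centred is needed. For instance, as $\F_p[[G]]$
is a domain, the powers of $p$ define a valuation on $\Z_p[[G]]$. It vanishes on
the elements $x_i-1$.

(ii) Theorem \ref{main}(i) also holds for every filtration on $A=\F_p[[G]]$
whose degree zero part $A/A_{>0}$ is finite. If such a filtration is not
centred, then $A/A_{>0}$ is a finite local ring with nonzero radical.
\end{rem}

\section{Examples}

\begin{ejem}
We describe $\G$ for $p=2$ as a group of isometries of $\R^{15}$. By the proof
of Theorem \ref{bieb}, it suffices to keep one action $\sigma$ for each
character of $\G/\Ld$ that occurs in $\Ld\otimes\C$. This gives ten coordinates
$z_{ij}$, $1\le i<j\le5$, and five coordinates $z_i$, each of which is
transformed separately.

On $z=z_{ij}$, the generator $x_i$ acts by $z\mapsto-z$, the generator $x_j$
acts by $z\mapsto1-z$, and the others act trivially. For $z=z_i$ we put
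$\zeta=a=b=-1$ in (\ref{phi}), so that $u=4$, and the images of $z$ are
$$\begin{array}{|c|c|c|c|c|}\hline
x_i & x_{i+1} & x_{i+2} & x_{i+3} & x_{i+4}\\ \hline
z+2 & -z & 1-z & -z & z\\ \hline
\end{array}$$
The relations of Proposition \ref{rel} read
$$x_i^2=[[x_{i+2},x_{i+3}],x_{i+1}],$$
and both sides are the translation by $4$ in the coordinate $z_i$. The quotient
$\G\backslash\R^{15}$ is a compact flat manifold whose holonomy group and first
homology group are both $C_2^5$. The ring $\F_2[[G]]$ is a complete Noetherian
local domain of global dimension $15$, finite over its centre. By Theorem
\ref{main}, its graded ring has infinite global dimension for every centred
filtration.
\end{ejem}

\begin{ejem}
Theorem \ref{main} says more than that $G$ is not $p$-valued. Let $H$ be the
pro-$2$ completion of the Klein bottle group $\langle x,y\mid x^2=y^2\rangle$.
It is not $2$-valued, since square roots are unique in a $2$-valued group.
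However, putting $X=x-1$ and $Y=y-1$ we have
$$\F_2[[H]]=\F_2\langle\!\langle X,Y\rangle\!\rangle/(X^2-Y^2).$$
The relation is homogeneous, so the $\m$-adic graded ring embeds in
$\F_2[[H]]$ and is a domain. Hence the $\m$-adic filtration is a centred
valuation.
\end{ejem}

\section{Division algebras without discrete valuations}

Local-global principles with respect to discrete valuations are known for
Brauer classes over fraction fields of two-dimensional henselian local domains,
under hypotheses on the residue field (see \cite{COP}). For quadratic forms over
function fields, failures of such principles are given in \cite{AS}. The
groups above yield a failure for the index over a complete local domain with
finite residue field.

\begin{teo}\label{div}
For every prime $p$ there exist a complete Noetherian local domain $C$ of
characteristic $p$, with residue field $\F_p$ and $1\le\dim C\le n$, and a finite
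dimensional central division algebra $D$ over its fraction field $K$, such that
$D\otimes_KK_v$ has zero divisors for every nontrivial discrete valuation
$v:K^\times\to\Z$.
\end{teo}

\begin{proof}
The ring $A=\F_p[[G]]$ is a Noetherian domain with maximal ideal $\m\ne0$. So
we may choose a two-sided ideal $P$, maximal subject to the conditions that
$P\subsetneq\m$ and that $\bar A=A/P$ is a domain. Let $C$ be the centre of
$\bar A$. It is a domain, finite over the image of $\F_p[[N]]^{G/N}$, hence it
is complete, local and Noetherian, of dimension at most $n$. Its residue field
is $A/\m=\F_p$. It is not a field, since otherwise $\bar A$ would be a division
ring, whereas $\m/P\ne0$. Put $D=\bar A\otimes_CK$, a finite dimensional
division algebra with centre $K$.

Let $v$ be a nontrivial discrete valuation on $K$. We claim that $v\ge0$ on
$C$. Let $\m_C$ be the maximal ideal of $C$. By Hensel's lemma, the group
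$1+\m_C$ is $\ell$-divisible for each prime $\ell\ne p$. So $v$ vanishes on it,
and hence on $C^\times=\F_p^\times(1+\m_C)$. If $c\in\m_C$ had $v(c)<0$, then
we would have $v(1+c)<0$, which is impossible. This proves the claim.

Suppose that $D\otimes_KK_v$ has no zero divisors. Then it is a division
algebra, and $v$ extends to a valuation $w$ on $D$ by Theorem \ref{cohn}. Since
$\bar A$ is integral over $C$, we have $w\ge0$ on $\bar A$. The set
$I=\{y\in\bar A:w(y)>0\}$ is a proper two-sided ideal and $\bar A/I$ is a
domain. Also $I\ne0$, because $v$ is nontrivial. By the maximality of $P$ we
get $I=\m/P$. Thus $w$ is a centred valuation on $\bar A$.

As $\gr_w\bar A$ is a domain, Proposition \ref{key} shows that the natural map
$\G\to\bar A^\times$ is trivial. So $P$ contains all the $x_i-1$, and therefore
$P=\m$. This contradiction completes the proof.
\end{proof}

\begin{rem}
(i) The proof of Theorem \ref{div} does not determine the dimension of $C$, and
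we do not claim that $C$ is regular.

(ii) Torsion-free $p$-adic analytic pro-$p$ groups of dimension less than $p$
are $p$-valued \cite{GK}. So the least dimension of a group as in Corollary
\ref{alldim} lies between $p$ and $5(p-1)^2(p+1)$. We have not determined it.

(iii) All our rings have residue characteristic $p$. We do not know whether a
complete Noetherian local $\C$-algebra of finite global dimension, finite over
its centre, must have a centred valuation.
\end{rem}

\end{document}
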